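\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\setlist[enumerate]{itemsep=0ex,label=(\roman*)}
\def\P{\mathrm P}
\def\E{\mathrm E}
\def\d{\,\mathrm d}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\ind{\mathbb I}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\bc{{\rm bc}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\zahl}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\begin{document}

\title{On when and how fast the bootstrap works for matching estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{LH24} studied the naive bootstrap for nearest neighbor matching estimators when the number of matches, $M$, grows faster than $\log n$ and the covariate law is regular. This paper shows that the naive bootstrap is consistent if and only if $M\to\infty$. For the estimator with its conditional bias removed, this holds for every covariate law and needs only second moments. It extends to the feasible bias-corrected estimator under the usual conditions. Resampling within treatment groups is consistent only if, in addition, the average effects on the treated and on the controls agree. We also determine the size of the bootstrap error, under fourth moments and for $M$ up to a power of $n$. For every covariate law its order lies between $M^{-3/4}$ and $M^{-1/4}$. Both exponents are attained, and the exact order for regular laws is $M^{-3/4}$.
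\end{abstract}

\section{Introduction}

Nearest neighbor (NN) matching estimates the average treatment effect (ATE) by comparing each unit with the $M$ most similar units that received the other treatment. After a bias correction the estimator is asymptotically normal, both for fixed $M$ \citep{AI06,AI11,CH24} and for diverging $M$, in which case it is also efficient \citep{LDH23}.

Asymptotic normality does not ensure that the bootstrap of \cite{Ef79} works. \cite{AI08} gave an example, with one covariate and one match, in which it produces the wrong variance. Most remedies change the resampling method. \cite{OR17} keep the original match counts, \cite{WJ23} draw smaller resamples, and \cite{SBBP24} obtain rates for a multiplier bootstrap. The general theorem of \cite{LH26} likewise holds the estimated nuisance functions fixed. These results do not cover the naive bootstrap, which draws $n$ units and matches them anew.

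The closest work is \cite{LH24}, who linearized the naive bootstrap for diverging $M$. Their theorem on the bias-corrected estimator requires $M/\log n\to\infty$, bounded conditional variances, and a covariate density that is bounded above and below on a well-shaped compact set. It leaves open whether slower growth of $M$ suffices, whether a bounded $M$ always fails, and how large the error is. \cite{Vi26} has since relaxed the support conditions for mean squared error bounds, a different problem from the one considered here.

This paper answers the three questions. Theorem \ref{thm:main} shows that $M\to\infty$ is necessary and sufficient for each data generating law separately. The covariates may be discrete, singular, or unbounded. The same theorem shows that the within-group resampling used by \cite{LH24} generally underestimates the variance for the ATE, so that their distributional statement needs a correction. Theorem \ref{thm:rate} gives matching upper and lower bounds on the error. Both the failure for bounded $M$ and the exponent $3/4$ come from a random shift in the center of the bootstrap distribution.

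The proofs draw on several earlier ideas. We use the decomposition of \cite{AI06}, its bootstrap form from \cite{LH24}, the cone argument of \cite{St77}, and the randomized tie-breaking of \cite{DGKL94}. That resampling smooths the cutoff in the ranks is familiar from bagged NN regression \citep{BCG10}. Our normal approximation adapts the method of \cite{BCG18} for sums with random coefficients. The main new step is to bound the change in the matching weights under resampling directly, without asking that the weights converge to a density ratio.

\section{Setup and methods}

\subsection{Matching methods}

Let $X\in\R^d$ be the covariates, $D\in\{0,1\}$ the treatment, and $Y(0),Y(1)$ the potential outcomes. We observe $(X_i,D_i,Y_i=Y_i(D_i))$ for $i\in\zahl n:=\{1,\ldots,n\}$, with $n_1$ treated units and $n_0$ controls. The target is $\tau:=\E[Y(1)-Y(0)]$. Write
\[
e(x):=\P(D=1\mid X=x),\quad \mu_\omega(x):=\E[Y\mid X=x,D=\omega],\quad \tau(x):=\mu_1(x)-\mu_0(x).
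\]

To break ties, give each unit an independent uniform variable $V_i$ on $[0,1]$ and put $T_i:=(X_i,V_i)$. The proximity of $t=(x,v)$ and $t'=(x',v')$ is the pair $\rho(t,t'):=(\|x-x'\|,|v-v'|)$, ordered lexicographically. If $X$ has a density, the $V_i$ play no role. Let $B(z,t):=\{y:\rho(z,y)<\rho(z,t)\}$. For $D_j\ne D_i$, define
\[
R_{ji}:=1+\#\{\ell:D_\ell=D_i,\ T_\ell\in B(T_j,T_i)\},\qquad K_m(i):=\sum_j\ind(R_{ji}\le m).
\]
Thus $R_{ji}$ is the rank of $i$ as a match for $j$, and $K_M(i)$ counts the uses of $i$ as a match. Sums of quantities indexed by $ji$ always run over pairs with $D_j\neq D_i$.

We define matching for a sample that contains $w_i$ copies of unit $i$. Each copy of $j$ then uses $a_{ji}(w)$ copies of $i$, and $i$ receives the matching weight $L_i(w)$, where
\begin{equation}\label{eq:weights}
S_{ji}(w):=\sum_{\ell:R_{j\ell}<R_{ji}}w_\ell,\quad a_{ji}(w):=\min\{w_i,(M-S_{ji}(w))_+\},\quad L_i(w):=\frac1M\sum_jw_ja_{ji}(w).
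\end{equation}
The matching estimator with regression adjustment $g=(g_0,g_1)$ is
\begin{equation}\label{eq:est}
\Theta(w;g):=\frac1n\sum_{i=1}^n\Big[w_i(g_1-g_0)(X_i)+(2D_i-1)\{w_i+L_i(w)\}\{Y_i-g_{D_i}(X_i)\}\Big].
\end{equation}
This is the usual estimator when both groups have at least $M$ members, and we take it as the definition otherwise. With $\one=(1,\ldots,1)$ and an estimator $\hat\mu$ of $\mu=(\mu_0,\mu_1)$, put
\[
\hat\tau_M:=\Theta(\one;0),\qquad \tilde\tau_M:=\Theta(\one;\mu),\qquad \hat\tau_M^\bc:=\Theta(\one;\hat\mu).
\]
These are the uncorrected estimator, the same estimator minus its conditional bias (usually written $\hat\tau_M-B_M$), and the bias-corrected estimator of \cite{AI11}.

\subsection{The naive bootstrap}

Let $W_i$ be the number of times unit $i$ is drawn. The \emph{pooled} bootstrap is Efron's: it makes $n$ independent uniform draws from all units. The \emph{stratified} bootstrap of \cite{AI08} and \cite{LH24} makes $n_\omega$ such draws from group $\omega$, for $\omega=0,1$. In either scheme the bootstrap estimators are
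\[
\tilde\tau_M^*:=\Theta(W;\mu),\qquad \hat\tau_M^{*,\bc}:=\Theta(W;\hat\mu).
\]
The only ties left in a resample are between copies of one unit, and their resolution does not affect these estimators. We abbreviate $L_i:=L_i(\one)=K_M(i)/M$.

\section{Bootstrap theory}

\subsection{Setup}

Let $\P$, $\E$, and the $L^p$ norms $\|\cdot\|_p$ refer to the joint law of the data and $W$. Let $\P^*$ and $\E^*$ be conditional on the data, including the $V_i$. Define
\[
Z_n:=\sqrt n(\tilde\tau_M-\tau),\quad Z_n^*:=\sqrt n(\tilde\tau_M^*-\tilde\tau_M),\quad
\Delta_n:=\sup_{t\in\R}\big|\P^*(Z_n^*\le t)-\P(Z_n\le t)\big|.
\]
Define $Z_n^\bc$, $Z_n^{*,\bc}$, and $\Delta_n^\bc$ in the same way from the bias-corrected estimators.

Let $\F$ be the $\sigma$-field generated by $(T_i,D_i)_{i\le n}$. Put $\eps_i:=(2D_i-1)\{Y_i-\mu_{D_i}(X_i)\}$ and $\varsigma_i^2:=\E[\eps_i^2\mid X_i,D_i]$. Throughout, $M=M_n\in\zahl n$ is deterministic. Positive constants $c,C$ may change from line to line and may depend on the data generating law, but not on $n$ or $M$. We write $x_n\lessapprox y_n$ if $x_n\le C(\log n)^Cy_n$ for large $n$.

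\subsection{Theory}

\begin{assumption}\label{a:basic}
The $(X_i,D_i,Y_i(0),Y_i(1))$ are independent copies of $(X,D,Y(0),Y(1))$. Given $X$, the treatment is independent of $(Y(0),Y(1))$, and $\eta\le e(X)\le1-\eta$ for some $\eta>0$. Moreover, $\E[Y(0)^2+Y(1)^2]<\infty$ and $\E\eps_1^2>0$.
\end{assumption}

Nothing is assumed about the law of $X$. The condition $\E\eps_1^2>0$ only excludes the case where $\tilde\tau_M$ is the sample mean of $\tau(X_i)$ for every $M$. The next assumption is used only to replace $\mu$ by $\hat\mu$.

\begin{assumption}\label{a:bc}
Let $p:=\lfloor d/2\rfloor+1$. There are numbers $\alpha_n\ge1$ and constants $\gamma_1,\ldots,\gamma_p$, with $\gamma_p=0$, such that
\begin{enumerate}
\item $\max_i\|X_i\|=O_\P(\alpha_n)$;
\item for $\ell\in\zahl p$ and $\omega\in\{0,1\}$, the partial derivatives of order $\ell$ of $\hat\mu_\omega-\mu_\omega$ are $O_\P(n^{-\gamma_\ell})$ uniformly on the convex hull of $X_1,\ldots,X_n$;
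\item $\delta_n:=\max_{\ell\in\zahl p}n^{1/2-\gamma_\ell}\alpha_n^\ell(M/n)^{\ell/d}\to0$.
\end{enumerate}
\end{assumption}

The hypotheses of \citet[Theorem 3.3(ii)]{LH24} imply Assumption \ref{a:bc} with $\alpha_n=1$, and then (iii) is exactly their condition $M=o(n^\gamma)$. For $d=1$, a bound on the Lipschitz constant suffices in (ii). Taking $\hat\mu=0$ therefore covers $\hat\tau_M$ when $d=1$, $X$ is bounded, $\mu$ is Lipschitz, and $M=o(\sqrt n)$.

Our linear representation uses an influence function that depends on $n$. With $Q_\omega(A):=\P(T_1\in A,D_1=\omega)$, define
\[
\lambda_n(t,\omega):=\frac nM\,Q_{1-\omega}\big\{z:nQ_\omega(B(z,t))\le M\big\},\qquad
\chi_{n,i}:=\tau(X_i)+\{1+\lambda_n(T_i,D_i)\}\eps_i.
\]

\begin{theorem}[Linear representation]\label{thm:lin}
Suppose that Assumption \ref{a:basic} holds and $M\to\infty$. In both schemes,
\[
Z_n-\frac1{\sqrt n}\sum_{i=1}^n(\chi_{n,i}-\tau)\to0\quad\text{and}\quad
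Z_n^*-\frac1{\sqrt n}\sum_{i=1}^n(W_i-1)\chi_{n,i}\to0\quad\text{in }L^2.
\]
If also $X$ has a Lebesgue density and $M/n\to0$, then $\chi_{n,i}$ may be replaced by
\[
\chi_i:=\tau(X_i)+\Big\{\frac{D_i}{e(X_i)}+\frac{1-D_i}{1-e(X_i)}\Big\}\eps_i.
\]
\end{theorem}

The variance of $\chi_i$ is the efficiency bound of \cite{Ha98}. The last claim thus gives the expansions of \cite{LH24} for an arbitrary density and without logarithmic conditions on $M$.

For the main theorem, let $\tau_{\rm t}:=\E[\tau(X)\mid D=1]$ and $\tau_{\rm c}:=\E[\tau(X)\mid D=0]$.

\begin{theorem}[Exact condition for bootstrap consistency]\label{thm:main}
Suppose that Assumption \ref{a:basic} holds.
\begin{enumerate}
\item For the pooled bootstrap, $\Delta_n\to0$ in probability if and only if $M\to\infty$.
\item For the stratified bootstrap, $\Delta_n\to0$ in probability if and only if $M\to\infty$ and $\tau_{\rm t}=\tau_{\rm c}$.
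\item If Assumption \ref{a:bc} also holds, both statements are true with $\Delta_n^\bc$ in place of $\Delta_n$.
\end{enumerate}
\end{theorem}

The proof shows that stratification lowers the asymptotic variance by $\Var(D)(\tau_{\rm t}-\tau_{\rm c})^2$. This can be positive under all the hypotheses of \cite{LH24}: it equals $1/324$ when $X$ is uniform on $[0,1]$, $e(x)=(1+x)/3$, and $\tau(x)=x$. The last step in the proof of their Theorem 3.3(ii), in the arXiv version, treats the stratified draws as pooled. Their linear expansions are unaffected, but their distributional conclusion needs pooled resampling or $\tau_{\rm t}=\tau_{\rm c}$.

We next turn to the size of the error.

\begin{assumption}\label{a:mom}
Almost surely $\varsigma_1^2\ge c$ and $\E[\eps_1^4\mid X_1,D_1]\le C$. Moreover, $\E\tau(X)^4<\infty$.
\end{assumption}

\begin{assumption}\label{a:reg}
The support $\mathcal X$ of $X$ is compact and convex with nonempty interior. On $\mathcal X$, the function $e$ is Lipschitz and $X$ has a positive Lipschitz density.
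\end{assumption}

\begin{theorem}[Sharp rates]\label{thm:rate}
Consider the pooled bootstrap under Assumptions \ref{a:basic} and \ref{a:mom}. Fix $\kappa\in(0,1)$ and let $M\le n^\kappa$. The following hold for all large $n$.
\begin{enumerate}
\item $\E\Delta_n\le CM^{-1/4}$.
\item If $\kappa<1/2$, then $\E\Delta_n\ge cM^{-3/4}$.
\item If Assumption \ref{a:reg} holds and $\kappa<\min\{1/2,2/(d+2)\}$, then $cM^{-3/4}\le\E\Delta_n\le CM^{-3/4}$.
\item There is a law with $d=1$ such that, for each $\kappa\in(0,1)$, some sequence $M\asymp n^\kappa$ gives $\E\Delta_n\ge cM^{-1/4}$.
\end{enumerate}
\end{theorem}

The exponent $\gamma$ of \cite{LH24} is at most $\min\{1/2,2/(d+2)\}$, so (iii) covers every $\kappa<\gamma$. We do not determine the exact order for regular laws beyond the range in (iii). The rates pass to the feasible estimator when the bias correction is accurate enough.

\begin{corollary}\label{cor}
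In the setting of Theorem \ref{thm:rate}, suppose that Assumption \ref{a:bc} holds, and that its $O_\P$ bounds hold with fixed constants outside an event of probability $O(n^{-1/2})$. Then
\[
\E|\Delta_n^\bc-\Delta_n|\lessapprox\delta_n+M^{1/4}n^{-1/2}.
\]
In particular, if $d=1$, $\mu$ is Lipschitz, and $\kappa<2/7$, then Theorem \ref{thm:rate}(iii) holds for $\hat\tau_M$ itself.
\end{corollary}

\section{Matching weights in the bootstrap space}\label{sec:w}

The effect of matching anew is captured by
\[
r_i:=L_i(W)-W_iL_i,\qquad \beta_i:=\E^*r_i,\qquad \beta_i':=\E^*[(W_i-1)r_i].
\]
Indeed, \eqref{eq:est} gives
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_n&=\frac1{\sqrt n}\sum_i\{\tau(X_i)-\tau+(1+L_i)\eps_i\},\\
Z_n^*&=\frac1{\sqrt n}\sum_i(W_i-1)\{\tau(X_i)+(1+L_i)\eps_i\}+\frac1{\sqrt n}\sum_ir_i\eps_i.
\end{aligned}
\end{equation}
Given $\F$ and $W$, the $\eps_i$ are independent and centered. Hence $\E Z_n=0$, whereas the bootstrap distribution has the random mean
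\[
b_n:=\E^*Z_n^*=\frac1{\sqrt n}\sum_i\beta_i\eps_i.
\]

Assumption \ref{a:basic} is in force throughout this section, and the proofs are in the appendix. We begin with a version of Stone's lemma.

\begin{lemma}\label{lem:stone}
We have $\lambda_n\le C$, and $\E[e^{cK_m(i)}\mid T_1,\ldots,T_n,D_i]\le e^{Cm}$ for all $m\ge1$.
\end{lemma}

Resampling mainly affects matches whose rank is within $O(\sqrt M)$ of $M$. Whatever the design, these make up a fraction $O(M^{-1/2})$ of all matches. This is the reason for the next result.

\begin{theorem}[Stability of the weights]\label{thm:stab}
In both schemes and for every $M\in\zahl n$,
\[
\E[L_1^4+r_1^2\mid T_1,D_1]\le C,\qquad
\E|L_1-\lambda_n(T_1,D_1)|\le\frac C{\sqrt M},\qquad
\Big\|\frac1n\sum_i\E^*r_i^2\Big\|_2\le\frac C{\sqrt M}.
\]
\end{theorem}

In $\beta_i$, the contributions from ranks just above and just below $M$ have opposite signs. They cannot cancel beyond their sampling fluctuation, which is of order $M^{1/4}/M$.

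\begin{theorem}[Lower bound for the shift]\label{thm:low}
Suppose either that $M$ is fixed, or that Assumption \ref{a:mom} holds and $M/n\to0$. In both schemes, $\liminf_nM^{3/4}\E|b_n|>0$.
\end{theorem}

For regular designs the cancellation reaches this limit.

\begin{theorem}[Regular designs]\label{thm:reg}
Suppose that Assumption \ref{a:reg} holds and $M\le n^\kappa$ with $\kappa<\min\{1/2,2/(d+2)\}$. For the pooled bootstrap, $\E r_1^2\le C/M$ and $\|\beta_1\|_2+\|\beta_1'\|_2\le CM^{-3/4}$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lin}}

\begin{proof}
Write $u_i:=L_i-\lambda_n(T_i,D_i)$. By \eqref{eq:Z}, each remainder is $n^{-1/2}\sum_iq_i\eps_i$, with $q_i=u_i$ or $q_i=(W_i-1)u_i+r_i$. Its second moment is $\E\{\varsigma_1^2\,\E[q_1^2\mid T_1,D_1]\}$. By Lemma \ref{lem:stone} and Theorem \ref{thm:stab}, the inner expectation is bounded. It tends to zero in mean, because $\E r_1^2\to0$ and $\E u_1^2\le(\E|u_1|)^{2/3}(\E u_1^4)^{1/3}\to0$. Dominated convergence proves the first claim.

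For the second, let $p_\omega$ be the density of the $X$-marginal of $Q_\omega$. Let $x$ be a Lebesgue point of $p_0$ and $p_1$ with $p_\omega(x)>0$. As $z\to x$, the Euclidean ball with center $z$ and radius $\|z-x\|$ has $p_\omega$-mass equal to $p_\omega(x)+o(1)$ times its volume. These balls increase as $z$ moves away from $x$ along a ray. Hence the set of $z$ for which the mass is at most $M/n$ lies between two balls centered at $x$, both of volume $\{1+o(1)\}M/\{np_\omega(x)\}$. It follows that $\lambda_n((x,v),\omega)\to p_{1-\omega}(x)/p_\omega(x)$. Since $\lambda_n$ is bounded, $\chi_{n,1}\to\chi_1$ in $L^2$, and the same second moment calculation finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need one lemma on the bias correction.

\begin{lemma}\label{lem:bc}
Under Assumptions \ref{a:basic} and \ref{a:bc}, $|Z_n^\bc-Z_n|+|Z_n^{*,\bc}-Z_n^*|=O_\P(\delta_n)$ in both schemes. Under the conditions of Corollary \ref{cor}, this sum is $\lessapprox\delta_n$ outside an event of probability $O(n^{-1/2})$.
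\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Part I.} Suppose that $M\to\infty$. We have $|\chi_{n,i}|\le F_i:=|\tau(X_i)|+C|\eps_i|$, where $F_i$ is square integrable and does not depend on $n$. Put
\[
\sigma_n^2:=\Var(\chi_{n,1}),\qquad
\bar\sigma_n^2:=\E\Var(\chi_{n,1}\mid D_1)=\sigma_n^2-\Var(D)(\tau_{\rm t}-\tau_{\rm c})^2.
\]
Both lie between $\E\eps_1^2>0$ and $\E F_1^2$. By Theorem \ref{thm:lin} and Lindeberg's theorem, the Kolmogorov distance between $Z_n$ and $N(0,\sigma_n^2)$ tends to zero.

Given the data, $n^{-1/2}\sum_i(W_i-1)\chi_{n,i}$ is a sum of $n$ independent centered terms, one for each draw. Each is bounded by $2n^{-1/2}\max_iF_i=o_\P(1)$. The variance of the sum is the sample variance of the $\chi_{n,i}$ in the pooled scheme, and their within-group sample variance in the stratified scheme. By the weak law for uniformly integrable arrays, these are $\sigma_n^2+o_\P(1)$ and $\bar\sigma_n^2+o_\P(1)$. The Berry--Esseen theorem and Theorem \ref{thm:lin} now show that the conditional law of $Z_n^*$ is within $o_\P(1)$ of $N(0,\sigma_n^2)$ and $N(0,\bar\sigma_n^2)$, respectively. By Lemma \ref{lem:bc}, the same approximations hold for $Z_n^\bc$ and $Z_n^{*,\bc}$. This proves all claims when $M\to\infty$.

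{\bf Part II.} If $M\not\to\infty$, pass to a subsequence on which $M$ is constant. By \eqref{eq:Z} and Theorem \ref{thm:stab}, $\E Z_n^2+\E Z_n^{*2}\le C$. Let $f_A(x):=\max\{-A,\min(x,A)\}$. Then $|x-f_A(x)|\le x^2/A$ and $|\E^*f_A(Z_n^*)-\E f_A(Z_n)|\le2A\Delta_n$. Since $\E Z_n=0$,
\[
\E|b_n|\le2A\,\E\Delta_n+C/A.
\]
Theorem \ref{thm:low} and a large $A$ give $\liminf\E\Delta_n>0$. As $\Delta_n\le1$, it does not tend to zero in probability. Since $f_A$ is bounded and Lipschitz, Lemma \ref{lem:bc} gives the same inequality for $\Delta_n^\bc$ up to an $o(1)$ term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Let $s_n^2$ be the sample variance of the $\tau(X_i)$, with divisor $n$. Put
\[
\Sigma_n:=\frac1n\sum_i\varsigma_i^2(1+L_i)^2,\quad v_n:=\Var\tau(X)+\E\Sigma_n,\quad
v_n^*:=s_n^2+\frac1n\sum_i\varsigma_i^2\Var^*\{W_i+L_i(W)\}.
\]

\begin{lemma}\label{lem:gauss}
In the setting of Theorem \ref{thm:rate}, $\min(v_n,v_n^*)\ge c$ and $\E|\Sigma_n-\E\Sigma_n|\lessapprox n^{-1/2}$. Moreover, with $\Phi$ the standard normal distribution function,
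\[
\sup_t\Big|\P(Z_n\le t)-\Phi\Big(\frac t{\sqrt{v_n}}\Big)\Big|
+\E\sup_t\Big|\P^*(Z_n^*\le t)-\Phi\Big(\frac{t-b_n}{\sqrt{v_n^*}}\Big)\Big|\lessapprox\frac{M^{1/4}}{\sqrt n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\xi_n:=C(\log n)^CM^{1/4}n^{-1/2}$ bound the errors in Lemma \ref{lem:gauss}. Then $\xi_n=o(M^{-1/4})$, and $\xi_n=o(M^{-3/4})$ if $\kappa<1/2$.

{\bf Part I.} We prove the upper bounds. We have $\E|s_n^2-\Var\tau(X)|\le Cn^{-1/2}$, $\E|b_n|\le C\|\beta_1\|_2$, and
\[
\Var^*\{W_i+L_i(W)\}=(1-1/n)(1+L_i)^2+2(1+L_i)\beta_i'+\Var^*r_i.
\]
Lemma \ref{lem:gauss} therefore gives
\[
\E\Delta_n\le C\,\E(|b_n|+|v_n^*-v_n|)+\xi_n\le C\big(\|\beta_1\|_2+\|\beta_1'\|_2+\E r_1^2+\xi_n\big).
\]
Both $\beta_1^2$ and $\beta_1'^2$ are at most $\E^*r_1^2$, so Theorem \ref{thm:stab} yields (i). Theorem \ref{thm:reg} yields the upper bound in (iii).

{\bf Part II.} We prove (ii), which also completes (iii). Evaluating both distribution functions at $t=b_n$ gives
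\begin{equation}\label{eq:lower}
\E\Delta_n\ge c\,\E\min(|b_n|,1)-\xi_n.
\end{equation}
By Assumption \ref{a:mom} and Theorem \ref{thm:stab}, $\E b_n^4\le C\,\E(n^{-1}\sum_i\beta_i^2)^2\le C/M$. Hence, for $A\ge1$,
\[
\E|b_n|\le A\,\E\min(|b_n|,1)+CA^{-3}M^{-1}.
\]
Theorem \ref{thm:low} and a large fixed $A$ give $\E\min(|b_n|,1)\ge cM^{-3/4}$.

{\bf Part III.} We prove (iv). Let $X\in[0,1]$ have independent decimal digits, each uniform on $\{0,1\}$. Let $e\equiv1/2$, and let the potential outcomes be standard normal and independent of $(X,D)$. Take the least $q$ with $n2^{-q-1}\le n^\kappa$, and set $M:=\lfloor n2^{-q-1}\rfloor$.

The first $q$ digits split the support into $2^q$ clusters. Pair the clusters that differ only in the last of these digits. Every unit ranks the points of its own cluster first and those of the paired cluster next. For a constant $B$, call a pair $(A,A')$ \emph{good} if
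\begin{itemize}
\item $A$ has between $M$ and $M+\sqrt M/2$ controls and at least $M/2$ treated units;
\item $A'$ has between $M/2$ and $M-B\sqrt M$ controls and at most $2M$ treated units.
\end{itemize}
By the multinomial central limit theorem, a pair is good with probability bounded away from zero. So, with probability bounded away from zero, a fixed fraction of the pairs is good. Also, with probability tending to one, every pair contains more than $M$ controls.

On these events, let $i$ be one of the $\lfloor\sqrt M/2\rfloor$ controls of $A'$ closest to $A$, in a good pair. We use \eqref{eq:hbar} and \eqref{eq:hbar2} from the appendix. Each treated $j$ in $A$ has $M<R_{ji}\le M+\sqrt M$ and contributes at least an absolute constant to $M\beta_i$. Each treated $j$ in $A'$ contributes at least $-Ce^{-cB}-1/n$. Every other treated $j$ has $R_{ji}>M$ and contributes a nonnegative amount. For large $B$ we get $\beta_i\ge c$.

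There are of order $n/M$ pairs, so $n^{-1}\sum_i\beta_i^2\ge cM^{-1/2}$ with probability at least $c$. Given $\F$, $b_n$ is centered normal with variance $n^{-1}\sum_i\beta_i^2$. Now \eqref{eq:lower} proves (iv).
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
For random variables $U,U'$ and $\epsilon>0$, the Kolmogorov distance between their laws is at most $\P(|U-U'|>\epsilon)+\sup_t\P(|U-t|\le\epsilon)$. Apply this to $(Z_n,Z_n^\bc)$, and conditionally to $(Z_n^*,Z_n^{*,\bc})$, with $\epsilon\lessapprox\delta_n$ from Lemma \ref{lem:bc}. In expectation the first term is $O(n^{-1/2})$, and the second is at most $C\epsilon+2\xi_n$ by Lemma \ref{lem:gauss}. For the last claim take $\hat\mu=0$, so that $\delta_n=M/\sqrt n$.
\end{proof}

\appendix

\section{Remaining proofs}

\subsection{Proofs of results in Section \ref{sec:w}}

\paragraph{Additional notation.} Let $\psi(x):=\exp(-c_0|x-M|/\sqrt M)$, with $c_0$ from Lemma \ref{lem:bin}, and let $H_i:=\sum_j\psi(R_{ji})$. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$. The event $\min(n_0,n_1)<\eta n/2$ has negligible probability. For each $z$, the law of $\rho(z,T_1)$ has no atoms, so the probability integral transform applies to it.

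\begin{proof}[Proof of Lemma \ref{lem:stone}]
Fix $t=(x,v)$. Partition $\R^d\setminus\{x\}$ into finitely many cones with apex $x$, within each of which all angles are less than $\pi/3$. Take as cells their products with $[0,1]$, together with $\{x\}\times[0,v)$ and $\{x\}\times(v,1]$. The number $J$ of cells depends only on $d$. If $y,z$ lie in one cell and $\rho(t,y)\le\rho(t,z)$, then $y\in B(z,t)$; for the cones this is the law of cosines.

Take $t=T_i$ and order the units in each cell by $\rho(t,\cdot)$. A unit $j$ that is preceded by $m$ units with label $D_i$ has $R_{ji}>m$. Given $T_1,\ldots,T_n$ and $D_i$, the other labels are independent, and each equals $D_i$ with probability at least $\eta$. So $K_m(i)$ is stochastically dominated by a sum of $Jm$ independent geometric variables with parameter $\eta$. This proves the exponential bound.

For $z$ in a cell $A$, we have $Q_\omega(B(z,t))\ge Q_\omega\{y\in A:\rho(t,y)\le\rho(t,z)\}$. The set of $z\in A$ for which the right side is at most $M/n$ has $Q_\omega$-measure at most $M/n$. Since $Q_{1-\omega}\le Q_\omega/\eta$, we get $\lambda_n\le J/\eta$.
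\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
{\bf Part I.} By \eqref{eq:weights},
\begin{equation}\label{eq:r}
Mr_i=\sum_jW_j\{a_{ji}(W)-W_i\ind(R_{ji}\le M)\}+W_i\sum_j(W_j-1)\ind(R_{ji}\le M).
\end{equation}
In both schemes the total bootstrap count of $k$ units from one group is binomial with mean $k$. The last term thus has $L^2(\P^*)$ norm at most $CK_M(i)^{1/2}$. The expression in braces is bounded by $W_i$ in absolute value. For $R_{ji}\le M$ it vanishes unless $S_{ji}(W)+W_i>M$. For $R_{ji}>M$ it vanishes unless $S_{ji}(W)<M$. By Lemma \ref{lem:bin} and H\"older's inequality,
\begin{equation}\label{eq:term}
\E^*\big[W_j^2\{a_{ji}(W)-W_i\ind(R_{ji}\le M)\}^2\big]\le C\psi(R_{ji})^2.
\end{equation}
Minkowski's inequality now gives
\begin{equation}\label{eq:r2}
\E^*r_i^2\le CM^{-2}\{K_M(i)+H_i^2\}.
\end{equation}

Each $j$ assigns each rank at most once, so $\sum_iK_M(i)\le nM$ and $\sum_iH_i\le Cn\sqrt M$. Also,
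\[
H_i\le\sum_{m\ge M}\{\psi(m)-\psi(m+1)\}K_m(i),
\]
and the coefficients form a probability distribution with mean at most $CM$. By Lemma \ref{lem:stone} and convexity, there is a constant $C_1$ with $\E[(H_i-C_1M)_+^4\mid T_i,D_i]\le C$. The same holds for $K_M(i)$. This proves the first assertion. The third follows from \eqref{eq:r2} and $H_i^2\le2C_1MH_i+(H_i-C_1M)_+^2$.

{\bf Part II.} Let $U_j:=Q_{D_1}(B(T_j,T_1))$ and $K':=\#\{j:D_j\ne D_1,\ nU_j\le M\}$. Given $(T_1,D_1)$, the count $K'$ is binomial with mean $(1-1/n)M\lambda_n(T_1,D_1)$. Thus $\E|K'-M\lambda_n(T_1,D_1)|\le C\sqrt M$.

Given units $1$ and $2$ with $D_1\ne D_2$, we have $R_{21}-1\sim{\rm Bin}(n-2,U_2)$. By Lemma \ref{lem:bin}, the indicators $\ind(R_{21}\le M)$ and $\ind(nU_2\le M)$ differ with probability at most $C\psi(nU_2)$. Given unit $2$ and $D_1=\omega$, the variable $U_2$ is uniform on $[0,\P(D=\omega)]$. Hence
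\[
\E|K_M(1)-K'|\le Cn\int_0^1\psi(nu)\d u\le C\sqrt M,
\]
which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We work on the event $\min(n_0,n_1)\ge\eta n/2$. Exchanging the groups if necessary, choose a set $A$ with $\P(X\in A)>0$ on which $\E[|\eps_1|\mid X_1=x,D_1=0]\ge c$. Under Assumption \ref{a:mom} take $A=\R^d$. Let $I$ be the set of controls with $X_i\in A$.

{\bf Part I.} For a control $i$,
\begin{equation}\label{eq:hbar}
M\beta_i=\sum_j\bar h(R_{ji}),\qquad \bar h(k):=\E^*[W_ja_{ji}(W)]-\ind(k\le M)\quad\text{for }R_{ji}=k.
\end{equation}
The function $\bar h$ depends on the data only through $n_0$. Since $1-1/n\le\E^*[W_iW_j]\le1$, we have $|\bar h|\le1$. For large $n$,
\begin{equation}\label{eq:hbar2}
\bar h(k)\ge\begin{cases}-C\psi(k)-1/n,&k\le M,\\ c,&M<k\le M+\sqrt M,\\ 0,&k>M+\sqrt M.\end{cases}
\end{equation}
The first case follows from \eqref{eq:term}, and the third is clear. In the second, $\bar h(k)\ge\P^*(W_i=W_j=1,\ S_{ji}(W)<M)$. The probability of $W_i=W_j=1$ tends to $e^{-2}$. Given this event, $S_{ji}(W)$ is binomial with mean $k-1\in[M,M+\sqrt M]$ and success probability tending to zero. It is below $M$ with probability bounded away from zero. Indeed, along subsequences one may use the Poisson limit if $M$ is bounded and the normal limit if $M\to\infty$.

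{\bf Part II.} Let $\E'$ be conditional on all labels and on the $T_i$ of the controls. Then $M\beta_i$ is a sum of independent, identically distributed terms bounded by one. Consequently,
\[
y_i:=\E'(M\beta_i)^2\ge\E'\sum_j\bar h(R_{ji})^2,\qquad \E'(M\beta_i)^4\le C(y_i^2+y_i).
\]
H\"older's inequality gives $(\E'|M\beta_i|)^2\ge c\phi(y_i)$, where $\phi(y):=y^2/(1+y)$ is increasing and convex with $\phi(0)=0$. By Lemma \ref{lem:std}(ii) and two applications of Jensen's inequality,
\[
M\,\E'|b_n|\ge c\,\E'\Big\{\frac1n\sum_{i\in I}(M\beta_i)^2\Big\}^{1/2}
\ge c\Big\{\frac1n\sum_{i\in I}\phi(y_i)\Big\}^{1/2}\ge c\,\phi\Big(\frac1n\sum_{i\in I}y_i\Big)^{1/2}.
\]
Put $M':=M+\lfloor\sqrt M\rfloor$ and
\[
\Pi:=\frac1{n(M'-M)}\E'\sum_{i\in I}\{K_{M'}(i)-K_M(i)\}\in[0,1].
\]
By \eqref{eq:hbar2}, $n^{-1}\sum_{i\in I}y_i\ge c\sqrt M\,\Pi$. Therefore $\E'|b_n|\ge cM^{-3/4}\Pi$.

{\bf Part III.} It remains to show that $\liminf\E\Pi>0$. If $A=\R^d$, then $\Pi=n_1/n$ and we are done. Otherwise $M$ is fixed. For bounded $g$, let $\Pi_g$ be defined like $\Pi$, with the sum taken over all controls and weighted by $g(X_i)$. Lemma \ref{lem:stone} gives $|\E\Pi-\E\Pi_g|\le C\,\E|\ind(X\in A)-g(X)|$. For fixed $k$, the covariate of the $k$th nearest control to a treated unit converges in probability to that unit's covariate, because the two groups have the same support. Hence $\E\Pi_g\to\E[Dg(X)]$ for bounded continuous $g$. Such functions are dense in $L^1$, so $\E\Pi\to\P(D=1,X\in A)>0$.
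\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We will show that every deterministic $h:\zahl n\to\R$ with $|h|\le C\psi$ satisfies
\begin{equation}\label{eq:key}
\E\Big\{\sum_jh(R_{j1})\Big\}^2\le C\sqrt M+C\Big\{\sum_kh(k)\Big\}^2.
\end{equation}

{\bf Part I.} We first deduce the theorem. Taking $h=\psi$ gives $\E H_1^2\le CM$, so $\E r_1^2\le C/M$ by \eqref{eq:r2}.

Next, place $n-1$ independent uniform points in $[0,1]$. Let $N_k$ count those in $((k-1)/n,k/n]$, and let $A_k$ count those among the $M$ smallest that fall in this interval. For $g(x)=1$ and $g(x)=x-1$, define
\[
h_g(k):=\E[g(N_k)\{A_k-N_k\ind(k\le M)\}].
\]
Weighting the law of $W$ by $W_j$ amounts to placing one draw on $j$ and making the other $n-1$ freely. Thus \eqref{eq:r} gives
\[
\E^*[g(W_i)r_i]=\frac1M\sum_jh_g(R_{ji})+O(L_i/n),
\]
and the left side is $\beta_i$ or $\beta_i'$. The argument for \eqref{eq:term} shows that $|h_g|\le C\psi$. By \eqref{eq:key}, it suffices to check that $\sum_kh_g(k)=O(1)$.

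For $g=1$ this holds because $\sum_kA_k=M$ and $\E N_k=1-1/n$. For the other choice, $\sum_k(N_k-1)A_k$ counts ordered pairs of points in a common interval whose first member is among the $M$ smallest. Rank the first member among the $n-2$ points other than the second. A rank of at most $M-1$ suffices for it to be among the $M$ smallest, and a rank of at most $M$ is necessary. The expected count therefore lies between $(1-1/n)(M-1)$ and $(1-1/n)M$. Since $\E[N_k(N_k-1)]=1+O(1/n)$, the claim follows.

{\bf Part II.} We reduce \eqref{eq:key} to uniform spacings. Let $m:=\lceil M\log^2n\rceil$. At a negligible cost we may assume that $h(k)=0$ for $k>m$. Condition on the labels, with $\min(n_0,n_1)\ge\eta n/2$ and, by symmetry, $D_1=0$. Given the controls, the sum in \eqref{eq:key} has independent terms. By exchangeability of the controls, its expected conditional variance is at most $(n_1/n_0)\sum_kh(k)^2\le C\sqrt M$.

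It remains to bound its conditional mean in $L^2$. Let $f_\omega$ be the density of $X$ given $D=\omega$, and fix $X_1=x$. In polar coordinates the conditional mean is $n_1\int J_\theta\d\theta$, where $\theta$ ranges over the unit sphere (with counting measure if $d=1$) and
\[
J_\theta:=\int_0^\infty h(1+N(s))f_1(x+s\theta)s^{d-1}\d s.
\]
Here $N(s)$ counts the other controls in the ball with center $x+s\theta$ and radius $s$. By Jensen's inequality it suffices to bound $n^2\E J_\theta^2$ uniformly in $\theta$.

These balls are nested. Their $f_0$-mass $F(s)$ is absolutely continuous, and the change of variables $(s,u)\mapsto x+s\theta+su$ gives
\begin{equation}\label{eq:F}
F'(s)=s^{d-1}\int_{\|u\|=1}f_0(x+s\theta+su)(1+\langle u,\theta\rangle)\d u.
\end{equation}
As a process in $s$, $N(s)$ has the law of the number of $n_0-1$ independent uniform points that lie below $F(s)$. We use this representation. The spacings $\zeta_1,\ldots,\zeta_{n_0}$ of these points are Dirichlet$(1,\ldots,1)$, so for any numbers $c_k$,
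\begin{equation}\label{eq:dir}
\E\Big(\sum_kc_k\zeta_k\Big)^2=\frac{\sum_kc_k^2+(\sum_kc_k)^2}{n_0(n_0+1)}.
\end{equation}

The convex body $\mathcal X$ contains a cone of fixed opening and height with apex at any of its points. So $F(s)\ge cs^d$ for small $s$ with $x+s\theta\in\mathcal X$. Let $\bar s:=C(m/n)^{1/d}$ with $C$ large. Either the ray has left $\mathcal X$ by time $\bar s$, or $N(\bar s)\ge m$ outside an event of negligible probability. We may thus restrict $J_\theta$ to those $s\le\bar s$ with $x+s\theta\in\mathcal X$. Write $q(s):=f_1(x+s\theta)s^{d-1}/F'(s)$ where $F'(s)>0$.

{\bf Part III.} Suppose that $x$ is farther than $2\bar s$ from the boundary. By \eqref{eq:F} and the Lipschitz conditions, $q(s)=q_0(x)+O(\bar s)$ for a bounded function $q_0$. Substituting $v=F(s)$ gives
\[
J_\theta=q_0(x)\sum_kh(k)\zeta_k+O(\bar s)\sum_k|h(k)|\zeta_k.
\]
By \eqref{eq:dir}, such $x$ contribute at most $C[\sqrt M+\{\sum_kh(k)\}^2+M\bar s^2]$ to $n^2\E J_\theta^2$.

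The other values of $x$ have probability $O(\bar s)$. If $d\ge2$, the cone property shows that $f_0\ge c$ in \eqref{eq:F} on a set of directions $u$ of measure at least $c$. The integral of $1+\langle u,\theta\rangle$ over any such set is bounded away from zero. Thus $q\le C$ and $|J_\theta|\le C\sum_k|h(k)|\zeta_k$. These $x$ contribute at most $CM\bar s$.

If $d=1$, then $F'(s)=2f_0(x+2s\theta)$, and the same bound applies until $x+2s\theta$ leaves $\mathcal X$. After that, $N(s)$ equals the number $N_\infty$ of controls beyond $x$ in direction $\theta$. This adds at most $C\bar s|h(1+N_\infty)|$ to $|J_\theta|$. Once $X_1$ is integrated out, $1+N_\infty$ is uniform on $\zahl{n_0}$. The extra contribution is therefore at most $Cm^2\sqrt M/n$.

Finally, $\kappa<2/(d+2)$ gives $M\bar s=o(\sqrt M)$, and $\kappa<1/2$ gives $m^2=o(n)$. This proves \eqref{eq:key}.
\end{proof}

\subsection{Proofs of lemmas in Section \ref{sec:proofs}}

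\begin{proof}[Proof of Lemma \ref{lem:bc}]
Let $w$ be $\one$ or $W$, and let $g:=\hat\mu-\mu$. Since $\delta_n\to0$ implies $M/n\to0$, both groups have total count at least $M$ outside an event of negligible probability. Then
\[
\Theta(w;\hat\mu)-\Theta(w;\mu)=-\frac1{nM}\sum_{i,j}(2D_j-1)w_ja_{ji}(w)\{g_{D_i}(X_j)-g_{D_i}(X_i)\}.
\]
Let $\varrho(j)$ be the largest $\|X_j-X_i\|$ with $a_{ji}(w)>0$, or zero if there is none. As $p\le d$ and $\sum_jw_j=n$, Taylor's formula and Jensen's inequality bound the display by
\begin{equation}\label{eq:taylor}
\sum_{\ell=1}^pO_\P(n^{-\gamma_\ell})\Big\{\frac1n\sum_jw_j\varrho(j)^d\Big\}^{\ell/d}.
\end{equation}

Let $\varrho_m(j)$ be the distance from $X_j$ to its $\min(m,n-1)$th nearest neighbor among all other original units. No point lies in more than $m$ of the open balls with centers $X_j$ and radii $\varrho_m(j)/2$. Otherwise the largest of those balls would have $m$ other centers at distance less than $\varrho_m(j)$ from its own. Comparing volumes gives the standard packing bound $\sum_j\varrho_m(j)^d\le Cm\max_i\|X_i\|^d$.

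Condition on $T_1,\ldots,T_n$, and let $u\ge4/\eta$ be an integer with $uM<n-1$. By two Chernoff bounds, with probability at least $1-Ce^{-cuM}$ the $uM$ nearest units to $j$ include at least $\eta uM/2$ from the other group, and these have total count at least $M$. Hence, for all integers $u\ge1$,
\begin{equation}\label{eq:tail}
\P\{\varrho(j)>\varrho_{uM}(j)\mid T_1,\ldots,T_n\}\le Ce^{-cu}.
\end{equation}
By the Cauchy--Schwarz inequality and the packing bound,
\[
\E\Big[\sum_jw_j\varrho(j)^d\,\Big|\,T_1,\ldots,T_n\Big]\le C\sum_{u\ge0}e^{-cu}\sum_j\varrho_{(u+1)M}(j)^d\le CM\max_i\|X_i\|^d.
\]
So \eqref{eq:taylor} is $O_\P(\delta_n/\sqrt n)$, which proves the first claim. For the second, take $u=\lceil\log^2n\rceil$ in \eqref{eq:tail}, note that $\max_jW_j>\log n$ has negligible probability, and apply the packing bound directly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
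Write $\Lambda_i(w):=w_i+L_i(w)$ and $\bar\Lambda_i:=\Lambda_i(W)-\E^*\Lambda_i(W)$. Let $\Gamma$ be the $\P^*$-covariance matrix of $(\bar\Lambda_i)_{i\le n}$, which is $\F$-measurable, and let $\Sigma^*:=n^{-1}\sum_i\varsigma_i^2\bar\Lambda_i^2$. Then $v_n^*=s_n^2+\E^*\Sigma^*$ and
\begin{equation}\label{eq:centered}
Z_n^*-b_n=\frac1{\sqrt n}\sum_i(W_i-1)\tau(X_i)+\frac1{\sqrt n}\sum_i\bar\Lambda_i\eps_i.
\end{equation}
We have $\Lambda_i(W)=0$ if $W_i=0$, and $\Lambda_i(W)\ge1$ otherwise. So $\Gamma_{ii}\ge c$ and $v_n^*\ge c$. Clearly also $\Sigma_n\ge c$ and $v_n\ge c$.

{\bf Part I.} We prove that
\begin{equation}\label{eq:conc}
\E\bar\Lambda_1^4\lessapprox1,\qquad \Var\Sigma_n+\E\Var^*\Sigma^*\lessapprox1/n,\qquad \E\|\Gamma\|_{\rm op}\lessapprox\sqrt M.
\end{equation}
Let $\partial_kf(w)$ be the change in $f(w)$ when one copy of unit $k$ is added. The new copy carries weight one and gives total weight at most one to its matches. Each copy that adopts it as a match drops at most one other match. Hence
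\begin{equation}\label{eq:row}
\sum_i|\partial_k\Lambda_i(w)|\le2+\frac2M\sum_jw_j\ind\{S_{jk}(w)<M\}.
\end{equation}

From now on let $w$ be the counts of the first $n-1$ draws, and let $m:=\lceil M\log^2n\rceil$. By Lemma \ref{lem:stone}, $\max_iK_m(i)\le Cm$ outside an event of negligible probability. For every design, outside an event of negligible $\P^*$-probability, $\max_iw_i\le\log n$ and $S_{ji}(w)\ge M$ whenever $R_{ji}>m$. All quantities in this part are bounded by powers of $n$, so we may disregard these exceptional events. Then $L_i$, $\Lambda_i(w)$, and the right side of \eqref{eq:row} are $\lessapprox1$ uniformly. The same follows for $\Lambda_i(W)$ and its bootstrap mean. This gives the first bound in \eqref{eq:conc}.

Lemma \ref{lem:std}(i), applied to the $n$ draws, reads
\begin{equation}\label{eq:ES}
\Var^*f(W)\le\sum_k\E^*\{\partial_kf(w)\}^2.
\end{equation}
By \eqref{eq:row}, adding one copy changes $\Sigma^*$ by $\lessapprox1/n$. Deleting unit $k$ from the original sample changes $\Sigma_n$ by $\lessapprox1/n$ as well, since the right side of \eqref{eq:row} is then $2+2L_k$. The second bound in \eqref{eq:conc} follows from \eqref{eq:ES} and Lemma \ref{lem:std}(i).

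For the third bound, fix $i$. If $D_k\ne D_i$, then $\partial_k\Lambda_i(w)=a_{ki}(w)/M$. These terms sum to at most $w_iK_m(i)/M\lessapprox1$. The term $k=i$ is $\lessapprox1$ by \eqref{eq:row}. For the remaining $k$,
\[
|\partial_k\Lambda_i(w)|=\frac1M\sum_jw_j\ind(R_{jk}<R_{ji})\,\ind\{S_{ji}(w)<M\le S_{ji}(w)+w_i\}.
\]
Only $j$ with $R_{ji}\le m$ contribute, each for at most $m$ values of $k$. The probability of the last event is the probability that the $M$th smallest of $n-1$ uniform points lies in a given interval of length $1/n$. That order statistic has density $(n-1)\P\{{\rm Bin}(n-2,u)=M-1\}\le Cn/\sqrt M$. Therefore $\sum_k\E^*|\partial_k\Lambda_i(w)|\lessapprox1+K_m(i)/\sqrt M\lessapprox\sqrt M$. For any unit vector $(u_i)$, \eqref{eq:ES} and the Cauchy--Schwarz inequality now give
\[
\Var^*\sum_iu_i\Lambda_i(W)\le\sum_k\E^*\Big[\sum_i|\partial_k\Lambda_i(w)|\cdot\sum_iu_i^2|\partial_k\Lambda_i(w)|\Big]\lessapprox\sqrt M.
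\]

{\bf Part II.} Given $\F$, the Berry--Esseen theorem puts $n^{-1/2}\sum_i(1+L_i)\eps_i$ within $Cn^{-3/2}\sum_i(1+L_i)^3$ of $N(0,\Sigma_n)$. Replacing $\Sigma_n$ by $\E\Sigma_n$ costs at most $C|\Sigma_n-\E\Sigma_n|$. By \eqref{eq:Z} and \eqref{eq:conc}, the law of $Z_n$ is thus within $\lessapprox n^{-1/2}$ of that of $n^{-1/2}\sum_i\{\tau(X_i)-\tau\}$ plus an independent $N(0,\E\Sigma_n)$ variable. A second application of the Berry--Esseen theorem proves the assertion for $Z_n$.

{\bf Part III.} Let $\varphi(t):=\E^*e^{\mathrm it(Z_n^*-b_n)}$ for $t>0$, and write $\E_\F:=\E[\,\cdot\mid\F]$. To approximate $\E_\F\varphi(t)$, fix $W$ in \eqref{eq:centered} and replace the $\eps_i$ one at a time by centered normal variables with the same variances. This costs at most $Ct^3n^{-3/2}\sum_i|\bar\Lambda_i|^3$ and produces the factor $e^{-t^2\Sigma^*/2}$. Replace $\Sigma^*$ by $\E^*\Sigma^*$, at a cost of $t^2|\Sigma^*-\E^*\Sigma^*|$. Finally, make the normal replacement for the $n$ independent draws in the first sum of \eqref{eq:centered}. By \eqref{eq:conc},
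\begin{equation}\label{eq:mean}
\E\big|\E_\F\varphi(t)-e^{-v_n^*t^2/2}\big|\lessapprox(t^2+t^3)n^{-1/2}.
\end{equation}

Next let $G_i:=\E^*[\bar\Lambda_ie^{\mathrm it(Z_n^*-b_n)}]$. Testing against unit vectors and using the Cauchy--Schwarz inequality gives $\sum_i|G_i|^2\le\|\Gamma\|_{\rm op}$. Let $\varphi_i^0$ and $G_i^0$ be the values of $\varphi(t)$ and $G_i$ when $\eps_i$ is set to zero in \eqref{eq:centered}. Taylor's formula gives
\[
|\varphi(t)-\varphi_i^0|\le\frac{t|\eps_i|}{\sqrt n}|G_i^0|+\frac{t^2\eps_i^2}n\Gamma_{ii},\qquad
|G_i-G_i^0|\le\frac{t|\eps_i|}{\sqrt n}\Gamma_{ii}.
\]
Given $\F$, $G_i^0$ is independent of $\eps_i$. Lemma \ref{lem:std}(i), applied to the $\eps_i$, yields
\[
\E_\F|\varphi(t)-\E_\F\varphi(t)|^2\le\frac{Ct^2}n\|\Gamma\|_{\rm op}+\frac{Ct^4}{n^2}\sum_i\Gamma_{ii}^2.
\]
Together with \eqref{eq:conc} and \eqref{eq:mean}, this shows that
\begin{equation}\label{eq:small}
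\E\big|\varphi(t)-e^{-v_n^*t^2/2}\big|\lessapprox(t+t^3)M^{1/4}n^{-1/2}.
\end{equation}

{\bf Part IV.} For large $t$, let $W'$ be an independent copy of $W$. Let $\phi_i$ be the characteristic function of $\eps_i$ given $\F$. Then
\[
\E_\F|\varphi(t)|^2\le\E_\F\prod_i\big|\phi_i\big(t\{\Lambda_i(W)-\Lambda_i(W')\}/\sqrt n\big)\big|.
\]
Assumption \ref{a:mom} implies $|\phi_i(u)|\le e^{-cu^2}$ for $|u|\le c$. Since $e^{-1}(1-e^{-1})>1/5$, the bounded differences inequality shows that, outside an event of probability $Ce^{-cn}$, at least $n/5$ indices have $W_i=0$ and $W_i'\ge1$. As $\sum_i\Lambda_i(W')\le2n$, at most $n/10$ indices have $\Lambda_i(W')>20$. So at least $n/10$ indices have $1\le|\Lambda_i(W)-\Lambda_i(W')|\le20$. It follows that
\begin{equation}\label{eq:large}
\E|\varphi(t)|^2\le e^{-ct^2}+Ce^{-cn}\qquad\text{for }0<t\le c\sqrt n.
\end{equation}
Apply Lemma \ref{lem:std}(iii) to the conditional law of $Z_n^*-b_n$ with $t_0=c\sqrt n$, and take expectations. By \eqref{eq:small}, the integral over $t\le\log n$ is $\lessapprox M^{1/4}n^{-1/2}$. By \eqref{eq:large} and $v_n^*\ge c$, the rest of the integral is negligible. This completes the proof.
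\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:bin}
There are absolute constants $c_0,C>0$ such that, if $S$ is binomial, $|\E S-x|\le2$, and $M\ge1$, then $\P(|S-x|\ge|x-M|)\le C\exp(-4c_0|x-M|/\sqrt M)$.
\end{lemma}

\begin{proof}
Let $y:=|x-M|$. We may assume that $y\ge4\sqrt M$. The event implies $|S-\E S|\ge y/2$, and $\Var S\le M+y+2$. Bernstein's inequality bounds its probability by $2\exp\{-cy^2/(M+y)\}\le2\exp\{-cy/(2\sqrt M)\}$.
\end{proof}

The following facts are classical. The first is the Efron--Stein inequality \citep[Theorem 3.1]{BLM13}. The second combines the Marcinkiewicz--Zygmund and Jensen inequalities. The third is Esseen's smoothing inequality \citep[Chapter 5]{Pe95}.

\begin{lemma}\label{lem:std}
Let $U_1,\ldots,U_n$ be independent.
\begin{enumerate}
\item If $f$ and $f_i$ are square integrable functions of these variables and $f_i$ does not depend on $U_i$, then $\E|f-\E f|^2\le\sum_i\E|f-f_i|^2$.
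\item If the $U_i$ are real and centered, then $\E|\sum_iU_i|\ge c\{\sum_i(\E|U_i|)^2\}^{1/2}$.
\item If a distribution function $F$ has characteristic function $\varphi$, then for all $v,t_0>0$,
\[
\sup_x|F(x)-\Phi(x/\sqrt v)|\le C\int_0^{t_0}\frac{|\varphi(t)-e^{-vt^2/2}|}t\d t+\frac C{t_0\sqrt v}.
\]
\end{enumerate}
\end{lemma}

\end{document}
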